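\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title[Bounding pairs, multitwists and the Magnus representation]
{Bounding pair maps, separating multitwists\\ and the Magnus representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~5.2}
\newtheorem*{freelem}{Lemma~4.1}

\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZH}{\Z H}
\newcommand{\Tor}{\mathcal{I}_{g,1}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\lift}[1]{\widehat{#1}}
\newcommand{\co}{\colon\thinspace}
\renewcommand{\epsilon}{\varepsilon}
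\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newcommand{\maintext}{Let each of $f,h\in\Tor$ be either a separating
multitwist, with exponents of arbitrary sign, or a nonzero power of a
bounding pair map. Let $G$ be the group generated by $r(f)$ and $r(h)$.
The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $r(f)r(h)-r(h)r(f)$ is nilpotent;
\item $G$ is triangularizable over the algebraic closure of the fraction
field of $\ZH$;
\item $G$ is solvable;
\item $G$ is not free of rank $2$;
\item $\tr r([f,h]^n)=2g$ for $1\le n\le g-1$.
\end{enumerate}
If they hold and $f$ and $h$ are both separating multitwists, then $G$ is
nilpotent.}

\newcommand{\freetext}{Let $K$ be a field of characteristic zero with a
real valuation $v$ that is trivial on $\Q$, and let $V$ be a
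finite-dimensional $K$--vector space. Let $X\in\GL(V)$ be either $1+P$ with
$P^2=0$, or $1+(\lambda-1)P$ with $P^2=P$ and $v(\lambda)\ne0$. Let $Y$ be
obtained from $Q\in\End(V)$ in one of the same two ways. Suppose that either
\begin{enumerate}[(a)]
\item some coefficient of the characteristic polynomial of $PQ$ has negative
valuation, or
\item $P$ and $Q$ are idempotent, and $PQ$ has an eigenvalue $\mu\ne0,1$ that
is algebraic over $\Q$.
\end{enumerate}
Then $X$ and $Y$ generate a free group of rank $2$.}

\begin{document}

\begin{abstract}
Church and Pixton proved that under the Magnus representation of the Torelli
group, two positive separating multitwists generate a group that is abelian
or free. We remove the positivity hypothesis and allow bounding pair maps as
well: if each of two mapping classes is a separating multitwist or a power of
a bounding pair map, then their images generate a group that is solvable or
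free of rank $2$, and traces decide which. We describe the relations whenever
a bounding pair map is paired with another one or with a positive separating
multitwist, answering a question of Church and Pixton. Nilpotent groups of
arbitrarily large class occur, and the dichotomy fails for general
multitwists in the Torelli group.
\end{abstract}
\maketitle

\section{Introduction}
Fix a compact oriented surface $S$ of genus $g$ with connected nonempty
boundary, and put $H=H_1(S;\Z)$. The \emph{Torelli group} $\Tor$ consists of
the mapping classes of $S$, relative to $\partial S$, that act trivially on
$H$. Its standard generators are the Dehn twists $T_\gamma$ about separating
curves and the \emph{bounding pair maps} $T_\alpha T_{\alpha'}^{-1}$, where
$\alpha$ and $\alpha'$ are disjoint, homologous, nonisotopic nonseparating
curves. A \emph{multitwist} is a product
$T_{\gamma_1}^{n_1}\cdots T_{\gamma_k}^{n_k}$ of twists about disjoint curves.
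It is \emph{separating} if all the $\gamma_i$ are, and \emph{positive} if all
the $n_i$ are.

The action of $\Tor$ on the relative homology of the universal abelian cover
of $S$ is the \emph{Magnus representation} $r\co\Tor\to\GL_{2g}(\ZH)$. Its
kernel is large: Church and Farb \cite{CF} showed that it is not finitely
generated when $g\ge2$. It is therefore natural to ask which relations $r$
creates among the standard generators.

Suzuki \cite{SuzukiKernel} determined when two separating twists have
commuting images. Church and Pixton \cite[Theorem 6.1]{CP} proved that the
images of two positive separating multitwists $T_C$ and $T_D$ commute if
$\tr r(T_CT_D)=2g$, and generate a free group of rank $2$ otherwise. They
asked which words in two bounding pair maps, or in a bounding pair map and a
positive separating multitwist, lie in $\ker r$ \cite[Question 2]{CP}. We
know of no later work on that question or on the positivity hypothesis. In
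the Torelli group itself, Leininger and Margalit \cite{LM} raised the problem
of whether any two elements commute or generate a free group. Stukow
\cite{Stukow} proved this for two bounding pair maps that are symmetric under
a common orientation-reversing involution.

Our main result treats both kinds of generators, with no assumption on signs
or on the position of the curves.

\begin{mainthm}
\maintext
\end{mainthm}

\begin{rmk}
When $h$ is a positive separating multitwist, the single trace
$\tr r([f,h])$ suffices and we can name the group
(Theorem~\ref{thm:positive}). In particular, a bounding pair map and a
positive separating multitwist give exactly one of $\Z^2$, the wreath product
$\Z\wr\Z$, and the free group $F_2$. For two bounding pair maps in the
solvable case, the relations are the words satisfying certain congruences
between $2\times2$ matrices (Proposition~\ref{prop:congruence}). Together
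with Theorem~\ref{thm:main}, these results answer \cite[Question 2]{CP}. We
also obtain a homological condition under which two bounding pair maps
generate a free subgroup of $\Tor$ (Corollary~\ref{cor:homological}).
\end{rmk}

\begin{rmk}
The theorem is sharp in two senses. First, ``solvable'' cannot be replaced by
``abelian'': as $g$ grows, two separating multitwists can give a nilpotent
group of arbitrarily large class (Proposition~\ref{prop:class}). Second, the
theorem does not extend to all multitwists in $\Tor$. For $g\ge7$ it fails
with $h$ a separating twist and $f$ the product of a bounding pair map and two
separating twists, all along disjoint curves (Proposition~\ref{prop:fail}).
\end{rmk}

The freeness criterion in \cite[Lemma 5.1]{CP} concerns unipotent elements
$1+P$ and $1+Q$ with $P^2=Q^2=0$; such pairs were also studied by Salwa
\cite{Salwa} and by Jespers, del R\'io and Ruiz \cite{JRR}. The case of two
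separating multitwists in Theorem~\ref{thm:main} is a short step from that
criterion. Bounding pair maps are the main difficulty, because their images
have transcendental eigenvalues. For them we use the following criterion.

\begin{freelem}
\freetext
\end{freelem}

Applied to all monomial valuations of $\ZH$ at once, the lemma shows that a
relation forces the characteristic polynomial of $PQ$ to depend on at most two
variables. A topological argument, using both sides of each bounding pair,
then shows that its coefficients have no poles, and hence are constant.

Section~\ref{section:setup} collects the facts we need about $r$, and
Section~\ref{section:bp} contains the topological argument just mentioned.
Lemma~\ref{lem:free} is proved in Section~\ref{section:free} and
Theorem~\ref{thm:main} in Section~\ref{section:main}. We describe the
relations in Section~\ref{section:relations}, construct examples in
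Section~\ref{section:examples}, and close with some questions in
Section~\ref{section:questions}.

\section{The Magnus representation and the higher intersection form}
\label{section:setup}
We use Suzuki's topological description of $r$ \cite{SuzukiGeometric}, as
presented in \cite[Section 2]{CP}. Curves are simple, closed, and do not bound
disks. We write $H$ multiplicatively and put $[x,y]=xyx^{-1}y^{-1}$.

Let $\pi\co\lift S\to S$ be the universal abelian cover, and fix
$*\in\partial S$ and $\lift *\in\pi^{-1}(*)$. The $\ZH$--module
$M=H_1(\lift S,\pi^{-1}(*))$ is free of rank $2g$. Each $f\in\Tor$ has a lift
$\lift f$ fixing $\lift *$. This lift commutes with the deck group $H$, and
$r(f)$ is its action on $M$. From now on, except in
Section~\ref{section:free}, $K$ is the fraction field of $\ZH$ and
$V=M\otimes_{\ZH}K$.

For a subgroup $L\le H$, let $I_L$ be the kernel of $\ZH\to\Z[H/L]$. Thus
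$I=I_H$ is the kernel of the augmentation $\epsilon$. Retracting $S$ onto a
wedge of circles identifies $M/I_LM$ with the first homology of $\lift S/L$
relative to the preimage of $*$. In particular $M/IM=H$, so
\begin{equation}\label{eq:modI}
r(f)\equiv1\pmod I\qquad\text{for all }f\in\Tor.
\end{equation}

A based loop $U$ with homology class $u$ lifts to a class $\lift U\in M$, and
the boundary map $\partial\co M\to\ZH$ sends $\lift U$ to $u-1$. For two such
loops we have
\begin{equation}\label{eq:commutator}
\lift{[U,U']}=(1-u')\lift U+(u-1)\lift{U'}.
\end{equation}
Choose free generators $A_i,B_i$ of $\pi_1(S,*)$, with classes $a_i,b_i$, such
that $\partial S$ is the loop $\prod[A_i,B_i]$. Their lifts form a basis of
$M$, and $\partial S$ lifts to
\begin{equation}\label{eq:e}
e=\sum_{i=1}^g\big((1-b_i)\lift A_i+(a_i-1)\lift B_i\big).
\end{equation}
Every $f\in\Tor$ satisfies $r(f)e=e$ and $\partial\circ r(f)=\partial$. So the
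flag $Ke\subseteq\ker\partial\subset V$ is invariant, and $\Tor$ acts trivially
on the lines $Ke$ and $V/\ker\partial$; compare \cite{SuzukiIrreducible}.

A separating curve lifts to closed curves in $\lift S$, whose classes in
$\ker\partial$ we call its \emph{lifts}. They differ by factors in $\pm H$.
They are nonzero, since for suitable generators one of them is a partial sum
of \eqref{eq:e}.

The \emph{higher intersection form}
$\form{\cdot}{\cdot}\co M\times M\to\ZH$ goes back to Papakyriakopoulos
\cite{Papa}; we use the version denoted $\form{\cdot}{\cdot}_+$ in \cite{CP}.
Let $z\mapsto\overline z$ be the involution of $\ZH$ that inverts $H$.

\begin{proposition}[{\cite[Sections 3 and 4]{CP}}]\label{prop:form}
The higher intersection form has the following properties.
\begin{enumerate}[(i)]
\item It is linear in the first variable, conjugate-linear in the second,
nondegenerate, and invariant under $r(\Tor)$.
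\item If $x$ or $y$ lies in $\ker\partial$, then
$\form yx=-\overline{\form xy}$.
\item $\epsilon\form xy$ is the algebraic intersection number of the images of
$x$ and $y$ in $H$.
\item Lifts of equal or disjoint separating curves are orthogonal.
\item If $f=\prod T_{\gamma_i}^{n_i}$ is a separating multitwist and $c_i$ is a
lift of $\gamma_i$, then $r(f)x=x+\sum_i n_i\form x{c_i}c_i$. In particular
$(r(f)-1)^2=0$.
\end{enumerate}
\end{proposition}

We extend the form to $V$. We will also use an observation from the proof of
\cite[Theorem 6.1]{CP}: for $z_j\in\ZH$ and integers $m_j>0$,
\begin{equation}\label{eq:positive}
\sum_j m_jz_j\overline{z_j}=0\quad\implies\quad z_j=0\text{ for all }j.
\end{equation}
Indeed, the coefficient of $1$ in $z\overline z$ is the sum of the squares of
the coefficients of $z$.

\section{The image of a bounding pair map}\label{section:bp}
Let $f=T_\alpha T_{\alpha'}^{-1}$ be a bounding pair map, supported on a union
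$N$ of two annuli. The complement of $N$ has two components: the
\emph{outside} $S''$, which contains $\partial S$, and the \emph{inside} $S'$.
Let $H'$ and $H''$ be the images of $H_1(S')$ and $H_1(S'')$ in $H$. An arc
crossing $\alpha$ from the outside to the inside is changed by $f$ by the
insertion of a loop around $\alpha$. We call the homology class $a$ of this
loop the \emph{class} of $f$. It is primitive, and a symplectic basis adapted
to $\alpha\cup\alpha'$ shows that $H'$ and $H''$ are proper direct summands of
$H$ with
\begin{equation}\label{eq:sides}
H'\cap H''=\langle a\rangle.
\end{equation}

Magnus matrices of bounding pair maps have been computed before (see
\cite{Morita,SuzukiClass}). We need the following coordinate-free description.

\begin{proposition}\label{prop:bp}
The lift $\lift f$ is the identity on $\pi^{-1}(S'')$ and is the deck
transformation $a$ on $\pi^{-1}(S')$. Moreover
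\[r(f)=1+(a-1)P,\]
where $P\in\End(V)$ is a self-adjoint idempotent whose rank is twice the genus
of $S'$.
\end{proposition}
\begin{proof}
Over $S'$ and $S''$ the map $\lift f$ covers the identity, so on each component
it agrees with a deck transformation. Each component of $\pi^{-1}(S'')$ meets
$\pi^{-1}(*)$, which is fixed pointwise. Each component of $\pi^{-1}(S')$
contains the end of a lifted arc crossing $\alpha$ from the outside, and this
end is moved by $a$. This proves the first statement.

The preimage of $N$ is a disjoint union of strips, and its homology is killed
by $a-1$. After tensoring with $K$, the Mayer--Vietoris sequence therefore
gives $V=V'\oplus V''$, where
\[V'=H_1(\pi^{-1}(S'))\otimes K,\qquad
V''=H_1(\pi^{-1}(S''),\pi^{-1}(*))\otimes K.\]
The map $r(f)$ is multiplication by $a$ on $V'$ and the identity on $V''$, so
we let $P$ be the projection onto $V'$. Invariance of the form makes $V'$ and
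$V''$ orthogonal in both orders, so $P$ is self-adjoint. Finally
$H_0(\pi^{-1}(S'))$ is killed by $a-1$, so $\dim V'$ is minus the Euler
characteristic of $S'$.
\end{proof}

For an endomorphism $E$, define $\sigma_k(E)$ by
$\det(1+tE)=\sum_k\sigma_k(E)t^k$. The entries of $P$ have $a-1$ in the
denominator. The next proposition will allow us to cancel it.

\begin{proposition}\label{prop:divide}
Let $f$ be a bounding pair map of class $a$, let $h\in\Tor$, and put
$A=r(f)-1$ and $B=r(h)-1$. Let $\Lambda$ be a rank $2$ direct summand of $H$
containing $a$. If $\sigma_k(AB)$ lies in $\Z\Lambda$, then it is divisible by
$(a-1)^k$ in $\Z\Lambda$.
\end{proposition}
\begin{proof}
Each of $\Lambda\cap H'$ and $\Lambda\cap H''$ is a direct summand of $\Lambda$
containing $a$, so equals $\langle a\rangle$ or $\Lambda$. By \eqref{eq:sides}
we can choose a side $\Sigma\in\{S',S''\}$ whose subgroup $L\in\{H',H''\}$
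satisfies $\Lambda\cap L=\langle a\rangle$. Let $R$ be the localization of
$\ZH$ at the prime ideal $I_L$, with maximal ideal $\mathfrak m$. Its residue
field $F$ is the fraction field of $\Z[H/L]$. We first show that
\begin{equation}\label{eq:order}
\sigma_k(AB)\in\mathfrak m^k.
\end{equation}

Since $L\ne H$, one of the elements $a_i-1$, $b_i-1$ is a unit of $R$. Hence
$\partial\co M\otimes R\to R$ is onto, and its kernel $W$ is a free direct
summand. By \eqref{eq:e}, $e$ has a unit coordinate, so $W/Re$ is free as well.
Both $A$ and $B$ kill $e$ and map $M\otimes R$ into $W$. We may therefore
compute $\sigma_k(AB)$ on $W/Re$, and it is enough to show that $A$ vanishes on
$(W/Re)\otimes F$.

Put $S_L=\lift S/L$. The space $W\otimes F$ is the kernel of $\partial$ on
$M\otimes F$, so it is spanned by the absolute classes $x\in H_1(S_L)$. The
subsurface $\Sigma\cup N$ lifts homeomorphically to $S_L$. Since $a\in L$,
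Proposition~\ref{prop:bp} shows that $\lift f$ induces on $S_L$ the product of
the maps $T_{\tilde\alpha}T_{\tilde\alpha'}^{-1}$, one for each lift
$\tilde\Sigma$ of $\Sigma$. Here $\tilde\alpha$ and $\tilde\alpha'$ are the
lifts of $\alpha$ and $\alpha'$ adjacent to $\tilde\Sigma$. With suitable
orientations, $\tilde\alpha-\tilde\alpha'$ is null-homologous if $\Sigma=S'$,
and is homologous to a component of $\partial S_L$ if $\Sigma=S''$. In either
case $x$ has equal algebraic intersection numbers with $\tilde\alpha$ and
$\tilde\alpha'$, and so
\[Ax=\sum_{\tilde\Sigma}(x,\tilde\alpha)\,(\tilde\alpha-\tilde\alpha')
\in\Z[H/L]\,e.\]
This proves \eqref{eq:order}.

We may assume that $\sigma_k(AB)\neq0$. Write it as $(a-1)^jq$, where
$q\in\Z\Lambda$ is not divisible by $a-1$. Since $\Lambda/\langle a\rangle$
injects into $H/L$, the element $q$ is a unit of $R$, and thus
$(a-1)^j\in\mathfrak m^k$. Extend $a$ to a basis $a=l_1,\dots,l_d$ of $L$. A
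splitting of $H\to H/L$ identifies $R$ with the local ring of
$F[l_1,\dots,l_d]$ at the point $(1,\dots,1)$, where $(a-1)^j$ vanishes to order
exactly $j$. Hence $j\ge k$.
\end{proof}

\section{Groups generated by two quadratic endomorphisms}\label{section:free}
This section is purely algebraic. Valuations have been used to find free
subgroups of linear groups since Tits \cite{Tits}. The device of multiplying a
relation by $P$ and $Q$ in case (a) below is taken from \cite[Lemma 5.1]{CP}.

\begin{lemma}\label{lem:free}
\freetext
\end{lemma}
\begin{proof}
Extend $v$ to an algebraic closure $\overline K$, and let $\mathcal O$ be its
valuation ring. We have $X^n=1+x_nP$, where $x_n=n$ or $x_n=\lambda^n-1$. In
both cases $x_n\ne0$ and $x_n^{-1}\in\mathcal O$ for $n\ne0$. Write
$Y^n=1+y_nQ$ in the same way. Either hypothesis implies $P,Q\ne0$, so $X$ and
$Y$ have infinite order. If they satisfy a nontrivial relation, then after
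conjugation it reads $Y^{m_1}X^{n_1}\cdots Y^{m_l}X^{n_l}=1$, with $l\ge1$ and
all exponents nonzero. Dividing by the $x_{n_i}$ and $y_{m_i}$ gives
\begin{equation}\label{eq:relation}
(y_{m_1}^{-1}+Q)(x_{n_1}^{-1}+P)\cdots(y_{m_l}^{-1}+Q)(x_{n_l}^{-1}+P)=\theta
\end{equation}
for a scalar $\theta\in\mathcal O$.

(a) Multiply \eqref{eq:relation} by $P$ on the left and by $Q$ on the right, and
expand. Each monomial reduces to $0$ or to $(PQ)^j$ with $j\le l+1$. The
exponent $l+1$ arises only from the monomial using all $2l+2$ letters, whose
coefficient is $1$. So $PQ$ satisfies a monic polynomial over $\mathcal O$. Its
eigenvalues then lie in $\mathcal O$, contradicting (a).

(b) Choose $x\ne0$ in $V\otimes\overline K$ with $PQx=\mu x$. Then $Px=x$. If
$Qx$ were a multiple of $x$, then $\mu$ would be $0$ or $1$. So $x$ and $Qx$
form a basis of an invariant plane, on which
\[P=\begin{pmatrix}1&\mu\\0&0\end{pmatrix},\qquad
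Q=\begin{pmatrix}0&0\\1&1\end{pmatrix}.\]
Since $v$ is trivial on $\overline\Q$, both $\mu$ and $\mu-1$ are units of
$\mathcal O$. Restrict \eqref{eq:relation} to this plane and pass to the
residue field. Each $x_n^{-1}$ and $y_m^{-1}$ reduces to $0$ or $-1$, so the
factors become, alternately, one of $Q,Q-1$ and one of $P,P-1$. Each of these
matrices has rank one, and its kernel and image are the eigenlines of $Q$ or of
$P$ respectively. The eigenlines of $P$ are spanned by $(1,0)$ and $(\mu,-1)$,
and those of $Q$ by $(0,1)$ and $(1,-1)$. These four lines are distinct, so no
factor kills the image of the next, and the product has rank one. A scalar
$2\times2$ matrix cannot have rank one.
\end{proof}

The second lemma is standard; for two projections see Halmos \cite{Halmos}.
Suppose that $P^2=\kappa P$ and $Q^2=\kappa'Q$ with $\kappa,\kappa'\in\{0,1\}$,
and put
\[Z=PQ+QP-\kappa Q-\kappa'P+\kappa\kappa'.\]
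Multiplying out gives
\begin{equation}\label{eq:central}
ZP=PZ=PQP,\qquad ZQ=QZ=QPQ.
\end{equation}

\begin{lemma}\label{lem:factors}
Let $P,Q\in\End(V)$ be as above, and let $X=1+xP$ and $Y=1+yQ$ be invertible,
with $x,y\in K^\times$. Every composition factor of $V\otimes\overline K$ under
$\langle X,Y\rangle$ has dimension at most $2$. On a factor of dimension $2$,
the map $PQ$ has an eigenvalue outside $\{0,\kappa\kappa'\}$, the map $XY-YX$ is
invertible, and $\tr[X,Y]\ne2$.
\end{lemma}
\begin{proof}
On an irreducible factor $Z$ is a scalar, so the algebra generated by $P$ and
$Q$ is spanned by $1,P,Q,PQ$. By Burnside's theorem the dimension is at most
$2$. Suppose that it is $2$. Irreducibility forces $P$ and $Q$ to have rank one,
with distinct images, and $PQ\ne0$. So there is a basis $e_1,e_2$ in which
\[P=\begin{pmatrix}\kappa&1\\0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0\\\mu&\kappa'\end{pmatrix},\]
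and $\mu$ is an eigenvalue of $PQ$. If $\mu=0$, then $e_1$ spans an invariant
line; if $\mu=\kappa\kappa'$, then $e_1-\kappa e_2$ does. Hence
$\det(XY-YX)=x^2y^2\mu(\kappa\kappa'-\mu)\ne0$. Finally,
\[2-\tr[X,Y]=\det([X,Y]-1)=\det(XY-YX)/\det(YX)\ne0.\qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{section:main}
Call $f\in\Tor$ \emph{elementary} if it is a separating multitwist or a nonzero
power of a bounding pair map. In the first case we write $r(f)=1+P$ and set
$\kappa=0$. If $f=f_0^m$ for a bounding pair map $f_0$ of class $a$, we write
$r(f)=1+(a^m-1)P$ using Proposition~\ref{prop:bp} and set $\kappa=1$. Thus
$P^2=\kappa P$. For a second elementary element $h$, the corresponding symbols
are $Q$, $\kappa'$, $h_0$ and $b$. Most of the work lies in the following
statement.

\begin{proposition}\label{prop:spectrum}
Let $f$ and $h$ be elementary. If $r(f)$ and $r(h)$ do not generate a free group
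of rank $2$, then every eigenvalue of $PQ$ lies in $\{0,\kappa\kappa'\}$.
\end{proposition}
\begin{proof}
If $f$ is a separating multitwist put $f_0=f$, and likewise for $h$. Let
$A=r(f_0)-1$ and $B=r(h_0)-1$. Then $AB=D\cdot PQ$, where $D$ is the product of
those of $a-1$ and $b-1$ that are defined. Let $\Lambda$ be the smallest direct
summand of $H$ containing those of $a$ and $b$ that are defined. Fix $k\ge1$. By
\eqref{eq:modI},
\[p:=\sigma_k(AB)=D^k\sigma_k(PQ)\in I^{2k}.\]

We first show that $p\in\Z\Lambda$. For $v\in\Hom(H,\R)$ and nonzero $z\in\ZH$,
let $v(z)$ be the minimum of $v$ on the support of $z$. When $v$ is injective,
this defines a valuation of $K$ that is trivial on $\Q$ and nonzero on
$H\setminus\{1\}$. Lemma~\ref{lem:free}(a) then gives
\begin{equation}\label{eq:bounded}
v(\sigma_k(PQ))\ge0\qquad\text{for every injective }v.
\end{equation}
Suppose that $p\ne0$. Then $v(p)\ge v(D^k)$ for injective $v$. Both sides are
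continuous in $v$ and the injective homomorphisms are dense, so the inequality
holds for all $v\in\Hom(H,\R)$. If the support of $p$ contained some
$u\notin\Lambda$, we could choose $v$ vanishing on $\Lambda$ with $v(u)<0$, and
then $v(p)<0=v(D^k)$. So $p\in\Z\Lambda$.

Next we show that $D^k$ divides $p$ in $\Z\Lambda$, according to the rank of
$\Lambda$.
\begin{itemize}
\item In rank $0$ we have $D=1$. In fact $p\in\Z\cap I=0$.
\item In rank $1$ we may assume that $a$ is defined. Then
$\Lambda=\langle a\rangle$, and $b=a^{\pm1}$ if $b$ is defined. A retraction
$H\to\Lambda$ fixes $p$ and takes $I$ to the ideal $(a-1)$. So $(a-1)^{2k}$
divides $p$.
\item In rank $2$, Proposition~\ref{prop:divide} and the identity
$\sigma_k(AB)=\sigma_k(BA)$ show that $(a-1)^k$ and $(b-1)^k$ both divide $p$.
The elements $a-1$ and $b-1$ are nonassociate primes of the unique
factorization domain $\Z\Lambda$, so $D^k$ divides $p$.
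\end{itemize}
Thus $\sigma_k(PQ)\in\ZH$. Applying \eqref{eq:bounded} to $v$ and to $-v$ shows
that $\sigma_k(PQ)\in\Z$.

If $\kappa\kappa'=0$, then either $\Lambda$ is trivial, or it has rank $1$ and
$D=a-1$. The first two cases above show that $\sigma_k(PQ)\in I$, so
$\sigma_k(PQ)=0$. This holds for every $k\geq 1$, so $PQ$ is nilpotent. If
$\kappa\kappa'=1$, we have shown that the eigenvalues of $PQ$ are algebraic over
$\Q$, and Lemma~\ref{lem:free}(b) forces them to be $0$ or $1$.
\end{proof}

\begin{theorem}\label{thm:main}
\maintext
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:factors} to $X=r(f)$ and $Y=r(h)$.

(1) $\implies$ (2): The map $XY-YX$ is invertible on any composition factor of
dimension $2$, so all factors have dimension $1$.

(2) $\implies$ (3) $\implies$ (4): Triangular groups are solvable, and $F_2$ is
not.

(4) $\implies$ (5): By Proposition~\ref{prop:spectrum} and
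Lemma~\ref{lem:factors}, all factors have dimension $1$. Hence $[X,Y]$ is
unipotent.

(5) $\implies$ (1): Let $j$ be the number of factors of dimension $2$. The lines
$Ke$ and $V/\ker\partial$ give two factors of dimension $1$, so $j\le g-1$. Let
$2+s_i$ be the trace of $[X,Y]$ on the $i$th factor of dimension $2$, so that
$s_i\ne0$. For a $2\times2$ matrix $C$ of determinant $1$, the quantity
$\tr C^n-2$ is a monic integer polynomial of degree $n$ in $\tr C-2$ with no
constant term. By induction on $n$, condition (5) gives $\sum_is_i^n=0$ for
$1\le n\le g-1$. If $j\ge1$, Newton's identities give $s_1\cdots s_j=0$, which is
false. So $j=0$, and $XY-YX$ is strictly triangular in a suitable basis.

Finally, if $f$ and $h$ are separating multitwists, then $X$ and $Y$ are
unipotent. Under (2) the group $G$ is then unitriangular, and so nilpotent.
\end{proof}

Often freeness can be read off from homology alone. Let $f$ be a bounding pair
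map of class $a$, and let $\chi\co H\to\Z$ be a homomorphism with
$\chi(a)\ne0$. The space $(H'\cap\ker\chi)\otimes\Q$ is a complement to the
radical of $H'\otimes\Q$, so it is a symplectic subspace of $H\otimes\Q$. Let
$\Pi_f$ be the projection onto it along its symplectic complement.

\begin{corollary}\label{cor:homological}
Let $f$ and $h$ be bounding pair maps, and let $\chi\co H\to\Z$ be nonzero on
both of their classes. If $\Pi_f\Pi_h$ has an eigenvalue other than $0$ and $1$,
then $r(f)$ and $r(h)$ generate a free group of rank $2$, and hence so do $f$
and $h$.
\end{corollary}
\begin{proof}
The entries of $P$ lie in $(a-1)^{-1}I$. Under the substitution
$u\mapsto t^{\chi(u)}$ they become rational functions regular at $t=1$.
Evaluating there gives $P_0\in\End(H\otimes\Q)$. By
Propositions~\ref{prop:bp} and~\ref{prop:form}(iii), $P_0$ is an idempotent that
is self-adjoint for the intersection form, and its trace equals the rank of
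$\Pi_f$.

Given $u\in H'\cap\ker\chi$, represent it by $U=\beta U'\beta^{-1}$, where $U'$
is a loop in $S'$ and $\beta$ is a path starting at $*$. By
Proposition~\ref{prop:bp},
\[(a-1)(P-1)\lift U=(r(f)-a)\lift U
=(1-u)\big(\lift f(\lift\beta)-a\lift\beta\big)\in(u-1)M.\]
The substitution kills $u-1$ but not $a-1$, so $P_0u=u$. It follows that
$P_0=\Pi_f$, and in the same way $Q$ specializes to $\Pi_h$. If the group were
not free, the characteristic polynomial of $PQ$ would have the form
$T^i(T-1)^j$ by Proposition~\ref{prop:spectrum}, and so would that of
$\Pi_f\Pi_h$.
\end{proof}

For example, in additive notation, suppose that the insides of $f$ and $h$ have
homology $\langle a_1,b_1,a_3\rangle$ and
$\langle a_1+a_2,\,2b_1-b_2,\,a_3\rangle$. Taking $\chi$ to be the coefficient of
$a_3$ gives $\Pi_f\Pi_ha_1=2a_1$. So $f$ and $h$ generate a free group, whichever
curves realize these subgroups.

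\section{Relations in the solvable case}\label{section:relations}
For an ideal $\mathfrak a\subset\Z[t^{\pm1}]$, let
$G(\mathfrak a)=(\Z[t^{\pm1}]/\mathfrak a)\rtimes\langle t\rangle$. Thus
$G(0)=\Z\wr\Z$, and $G((t-1)^3)$ is nilpotent of class $3$. The isomorphisms
below send $r(f)$ to the generator $t$ and $r(h)$ to the element $1$ of the
module, so they determine all relations.

\begin{theorem}\label{thm:positive}
Let $f$ be elementary, let $h=\prod T_{\delta_j}^{m_j}$ be a positive separating
multitwist, and let $d_j$ be a lift of $\delta_j$. Put
$G=\langle r(f),r(h)\rangle$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\form{r(f)d_i}{d_j}=0$ for all $i,j$;
\item $[fhf^{-1},h]\in\ker r$;
\item $G$ is not free of rank $2$;
\item $\tr r([f,h])=2g$.
\end{enumerate}
Suppose that they hold. If $f$ is a power of a bounding pair map, then
$G\cong\Z^2$ or $G\cong\Z\wr\Z$. If $f$ is a separating multitwist, then $G$ is
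abelian when $r(f)$ fixes every $d_j$, and $G\cong G((t-1)^3)$ otherwise.
\end{theorem}
\begin{proof}
Put $X=r(f)$. By Proposition~\ref{prop:form},
\[Q_n:=X^nQX^{-n}=\sum_jm_j\form{\,\cdot\,}{X^nd_j}X^nd_j.\]
Assume (1). Each $X^n$ is a $K$--linear combination of $1$ and $X$, so all the
vectors $X^nd_j$ are mutually orthogonal. Hence $Q_nQ_{n'}=0$ for all $n,n'$,
which gives (2). Two generators of $F_2$ satisfy no nontrivial relation, so (2)
implies (3). Next, (3) implies (4) because $G$ is triangularizable by
Theorem~\ref{thm:main}. Finally
\[\tr r([f,h])=\tr\big((1+Q_1)(1-Q)\big)
=2g+\sum_{i,j}m_im_j\form{Xd_i}{d_j}\overline{\form{Xd_i}{d_j}},\]
so (4) implies (1) by \eqref{eq:positive}.

Now assume these conditions. Let $t$ act on $\End(V)$ by conjugation by $X$, and
let $\mathfrak a\subset\Z[t^{\pm1}]$ be the annihilator of $Q$. Since
$Q_nQ_{n'}=0$, the normal closure of $r(h)$ in $G$ is the abelian group
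$1+\Z[t^{\pm1}]Q\cong\Z[t^{\pm1}]/\mathfrak a$. If $\mathfrak a$ contains no
$t^n-1$ with $n\ne0$, then no $X^n$ with $n\ne0$ lies in this subgroup, and so
$G\cong G(\mathfrak a)$.

Suppose that $X=1+(a^m-1)P$. If $X$ does not commute with $Q$, then one of
$PQ(1-P)$ and $(1-P)QP$ is nonzero. These are the components of $Q$ on which $t$
acts by $a^m$ and $a^{-m}$. Since $a$ is transcendental, $\mathfrak a=0$. If $X$
commutes with $Q$, then $G\cong\Z^2$, because $X$ is semisimple of infinite order
and $r(h)$ is unipotent and nontrivial. (To see that $Q\ne0$, apply
\eqref{eq:positive} to
$\form{Qx}{x}=-\sum_j m_j\form{d_j}{x}\overline{\form{d_j}{x}}$.)

Suppose that $X=1+P$ with $P^2=0$. If every $Pd_j$ vanishes, then $Q_1=Q$ and $G$
is abelian. In general $t^nQ=Q+n(PQ-QP)-n^2PQP$, so $(t-1)^3Q=0$ and
$(t-1)^2Q=-2PQP$. Invariance of the form gives $\form{Px}y=-\form x{Py}$, and
hence
\[\form{PQPx}{x}=\sum_jm_j\form{Pd_j}x\overline{\form{Pd_j}x}.\]
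If some $Pd_j\ne0$, nondegeneracy and \eqref{eq:positive} give $PQP\ne0$. The
minimal polynomial of $t$ on $Q$ is then $(t-1)^3$, and since it is monic it
generates $\mathfrak a$.
\end{proof}

\begin{rmk}
If $f=\prod T_{\gamma_i}^{n_i}$ is also a positive separating multitwist, with
lifts $c_i$, then
$\form{Xd_j}{d_j}=-\sum_in_i\form{d_j}{c_i}\overline{\form{d_j}{c_i}}$. In this
case (1) forces all $\form{d_j}{c_i}$ to vanish, and we recover the dichotomy of
Church and Pixton.
\end{rmk}

Now let $f=f_0^m$ and $h=h_0^n$ be nonzero powers of bounding pair maps of
classes $a$ and $b$. Put $P_1=P$ and $P_2=1-P$. Let a variable $s$ act on
$\End(V)$ as multiplication by the element $Z$ of \eqref{eq:central}. Let
$q_{11},q_{12},q_{21},q_{22}\in K[s]$ be the monic generators of the
annihilators of $P_1$, $P_1QP_2$, $P_2QP_1$ and $P_2$ respectively. Consider the
ring $\mathcal A$ of matrices
\begin{equation}\label{eq:generic}
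\begin{pmatrix}w_{11}&s(1-s)w_{12}\\w_{21}&w_{22}\end{pmatrix},
\qquad w_{ij}\in K[s],
\end{equation}
and its two units
\[X_s=\begin{pmatrix}a^m&0\\0&1\end{pmatrix},\qquad
Y_s=1+(b^n-1)\begin{pmatrix}s&s(1-s)\\1&1-s\end{pmatrix}.\]

\begin{proposition}\label{prop:congruence}
If $r(f)$ and $r(h)$ satisfy a nontrivial relation, then each $q_{ij}$ has the
form $s^k(s-1)^l$. Given a word $w$, write $w(X_s,Y_s)-1$ in the form
\eqref{eq:generic}. Then $w(f,h)\in\ker r$ if and only if $q_{ij}$ divides
$w_{ij}$ for all $i,j$.
\end{proposition}
\begin{proof}
If there is a relation, then $P$ and $Q$ are simultaneously triangularizable by
Theorem~\ref{thm:main}, with diagonal entries $0$ and $1$. So the eigenvalues of
$Z=1-(P-Q)^2$ lie in $\{0,1\}$, which gives the first claim. By
\eqref{eq:central},
\begin{gather*}
P_1QP_1=ZP_1,\qquad P_2QP_2=(1-Z)P_2,\\
P_1QP_2QP_1=Z(1-Z)P_1,\qquad P_2QP_1QP_2=Z(1-Z)P_2.
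\end{gather*}
Hence the map sending \eqref{eq:generic} to
\[w_{11}(Z)P_1+w_{12}(Z)P_1QP_2+w_{21}(Z)P_2QP_1+w_{22}(Z)P_2\]
is a ring homomorphism $\mathcal A\to\End(V)$ taking $X_s$ to $r(f)$ and $Y_s$ to
$r(h)$. The four terms lie in the independent subspaces $P_i\End(V)P_j$, so their
sum vanishes exactly when each of them does.
\end{proof}

\section{Examples}\label{section:examples}
By a \emph{handle} or a \emph{block} we mean a subsurface of $S$ with one
boundary component, of genus $1$ or $2$ respectively. A \emph{lift} of a handle
is a lift of its boundary. We use two observations repeatedly.

First, let $c$ and $c'$ be lifts of disjoint handles. Their boundaries and any
band sum of them bound a pair of pants that lifts to $\lift S$. So the band sum
has a lift $c+\eta c'$ with $\eta\in\pm H$.

Second, every block contains two handles with lifts $u,v$ such that
$\form vu\ne0$; we call $(u,v)$ a \emph{linked pair}. Indeed, let
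$a_1,b_1,a_2,b_2$ be a symplectic basis for the block. Since its mapping class
group surjects onto $\Sp_4(\Z)$, it contains handles with homology
$\langle a_1,b_1\rangle$ and $\langle a_1a_2,b_1\rangle$. By
\eqref{eq:commutator} and Proposition~\ref{prop:form}(iii), their lifts satisfy
\[\pm\form vu\equiv(1-b_1)\overline{(a_1-1)}-(a_1a_2-1)\overline{(1-b_1)}
\equiv-(b_1-1)(a_2-1)\not\equiv0\pmod{I^3}.\]

\begin{proposition}
In Theorem~\ref{thm:positive}, the group $G((t-1)^3)$ occurs for every $g\ge2$,
and $\Z\wr\Z$ occurs for every $g\ge3$. For $g\ge3$ there are also two bounding
pair maps whose images generate a nonabelian solvable group.
\end{proposition}
\begin{proof}
Take a linked pair $(u,v)$ in a block, lifting curves $\gamma$ and $\delta$. Let
$\gamma'$ bound a handle in the block disjoint from that of $\gamma$, and choose
its lift $u'$ so that $c=u+u'$ lifts the boundary of the block. Then
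$\form vc=0$, so $f=T_\gamma T_{\gamma'}^{-1}$ satisfies
$r(f)v=v+\form vu\,c$. This vector is orthogonal to $v$ and different from $v$.
Hence $f$ and $T_\delta$ give $G((t-1)^3)$.

Next let $f$ be a bounding pair map with a handle on each side, with lifts $c$
inside and $c'$ outside. Let $h$ be the twist about a band sum, with lift
$d=c+\eta c'$. Then $r(f)d=ac+\eta c'$ is orthogonal to $d$ but not proportional
to it. As $Kd$ is the image of $r(h)-1$, the maps $r(f)$ and $r(h)$ do not
commute, so they generate $\Z\wr\Z$. Inside this group, the images of the
bounding pair maps $f$ and $hfh^{-1}$ do not commute.
\end{proof}

For the remaining examples we need many curves with prescribed intersection
numbers. They come from the classical Eichler transformations of a
skew-Hermitian form. For $x,y\in\ker\partial$ define
\[E(x,y)\,z=\form zx\,y+\form zy\,x.\]

\begin{lemma}\label{lem:eichler}
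Let $g\ge4$, and let $c$ and $c'$ be lifts of disjoint handles. Then
\[J(c,c')=\{\lambda\in\ZH : 1+E(c,\lambda c')\in r(\Tor)\}\]
contains a nonzero ideal of $\ZH$.
\end{lemma}
\begin{proof}
Write $H=H_c\times H_{c'}\times H_0$, where the first two factors are the
homology groups of the handles and $H_0$ is their symplectic complement. The span
of $c$ and $c'$ is isotropic, so $J(c,c')$ is an additive group. Let $\gamma$ and
$\gamma'$ bound the handles, and let $\gamma''$ be a band sum with lift
$c+\eta c'$. Then
$r(T_{\gamma''}T_\gamma^{-1}T_{\gamma'}^{-1})=1+E(c,\eta c')$, so $J(c,c')$
contains the unit $\eta$.

Let $\alpha$ be a nonseparating curve of the complement of the two handles. Band
it to $\gamma$ within this complement. The result forms a bounding pair with
$\alpha$, having the first handle inside and the second outside. If $a$ is the
class of the bounding pair map, then conjugation by its image takes
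$E(c,\lambda c')$ to $E(ac,\lambda c')=E(c,a^{-1}\lambda c')$. Such classes
generate $H_0$, so $J(c,c')$ is a $\Z H_0$--module. Everything so far holds for
any two disjoint handles.

Now choose a linked pair $(w,w')$ in a block disjoint from both handles. For
$\lambda\in J(c,w)$ and $\lambda'\in J(c',w')$ put $E=E(c,\lambda w)$,
$E'=E(c',\lambda'w')$ and $\rho=\lambda\overline{\lambda'}\form w{w'}$. We have
$E^2=E'^2=0$ and
\[E'Ez=\rho\form zc\,c',\qquad EE'z=-\overline\rho\form z{c'}\,c.\]
Both maps kill $c$ and $c'$, so all products of three of them vanish. Therefore
\[[1+E',1+E]=1+E'E-EE'=1+E(c,\rho c'),\]
and $\rho\in J(c,c')$. By the first two paragraphs, $J(c,w)$ contains a unit
multiple of $H_{c'}$, and $J(c',w')$ contains a unit multiple of $H_c$. So the
$\Z H_0$--module $J(c,c')$ contains a unit multiple of $\form w{w'}H_cH_{c'}$,
and hence the ideal $\form w{w'}\ZH$.
\end{proof}

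Consequently, given finitely many such pairs $(c_i,c_i')$ and any
$\lambda_i\in K$, there is a nonzero $s\in\ZH$ such that $\overline s=s$ and all
the maps $1+E(c_i,s\lambda_ic_i')$ lie in $r(\Tor)$. To see this, choose
$s_0\ne0$ multiplying each $\lambda_i$ into the relevant ideal, and take
$s=s_0\overline{s_0}$.

\begin{proposition}\label{prop:class}
For $k\ge2$ and $g\ge4k$, there are two separating multitwists whose images
generate a nilpotent group of class at least $2k-1$.
\end{proposition}
\begin{proof}
Let $J$ be the nilpotent $k\times k$ Jordan block and $\Omega$ the antidiagonal
permutation matrix. Both $\Omega$ and $\Omega J$ are symmetric. Diagonalizing
quadratic forms over $\Q$, write $\Omega=U\diag(n_i)U^T$ and
$U^T\Omega JU=C\diag(m_j)C^T$. Then
\[\Theta:=\diag(n_i)\,C\diag(m_j)\,C^T=U^{-1}JU.\]
After scaling, we may assume that the $n_i$, $m_j$ and $C_{ij}$ are integers. The
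$n_i$ are nonzero, and $\Theta^k=0\ne\Theta^{k-1}$.

Take $2k$ disjoint blocks, with linked pairs $(c_i,c_i^*)$ and $(d_j,d_j^*)$ for
$1\le i,j\le k$. The starred vectors span an isotropic subspace. So there are
$F\in\Tor$ and $s=\overline s\ne0$ with
\[r(F)=1+\sum_{i,j}E(d_j^*,s\lambda_{ij}c_i^*),\qquad
\lambda_{ij}=\frac{C_{ij}}{\form{d_j}{d_j^*}\form{c_i^*}{c_i}}.\]
The vectors $d_j'=r(F)d_j$ lift disjoint separating curves, and
$\form{d_j'}{c_i}=sC_{ij}$. Let $f$ and $h$ be the separating multitwists with
\[P=\sum_in_i\form{\,\cdot\,}{c_i}c_i,\qquad
Q=\sum_jm_j\form{\,\cdot\,}{d_j'}d_j'.\]
Pairing with the $c_i^*$ shows that the $c_i$ form a basis of the image of $P$.
In this basis the restriction of $PQ$ has matrix $-s^2\Theta$. Thus $PQ$ is
nilpotent and $(PQ)^{k-1}P\ne0$. By Lemma~\ref{lem:factors} the unipotent maps
$X=1+P$ and $Y=1+Q$ are simultaneously triangularizable, so they generate a
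nilpotent group.

Put $W_0=X^n$ and $W_{j+1}=[X^n,[Y^n,W_j]]$, so that $W_j$ is a commutator of
weight $2j+1$. Its entries are polynomials in $n$, and induction on $j$ gives
\[W_j=1+2^jn^{2j+1}(PQ)^jP+O(n^{2j+2}).\]
Hence $W_{k-1}\ne1$ for some integer $n$.
\end{proof}

\begin{proposition}\label{prop:fail}
For $g\ge7$ there are a separating twist $h$ and a multitwist
$f=T_\alpha T_{\alpha'}^{-1}T_{\gamma_1}T_{\gamma_2}$, where $\alpha,\alpha'$ is
a bounding pair and $\gamma_1,\gamma_2$ are separating, such that
$\langle r(f),r(h)\rangle$ contains $F_2$ but is not free.
\end{proposition}
\begin{proof}
Take three disjoint blocks with linked pairs $(u_i,v_i)$ for $i=0,1,2$. Put
$p_i=\form{v_i}{u_i}$ and $v_i'=v_i/p_i$, so that $\form{v_i'}{u_i}=1$ and
$\form{u_i}{v_i'}=-1$. Let $\gamma_i$ be the curve with lift $u_i$. As $g\ge7$,
there is a bounding pair $\alpha,\alpha'$ with block $1$ inside and blocks $0$
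and $2$ outside. This defines $f$. Let $a$ be the class of
$T_\alpha T_{\alpha'}^{-1}$, and put $X=r(f)$ and
\[y=\lambda u_1+v_1'+v_2',\qquad
\lambda=\frac{1+a}{2(1-a)}=-\overline\lambda.\]
Then $X^ny=a^n\big((\lambda+n)u_1+v_1'\big)+nu_2+v_2'$, and so
\[\psi(n):=\form{(X^n-1)y}{y}=(a^n-1)\frac{a+1}{a-1}-n(a^n+1).\]
In particular $\psi(1)=0$ and $\psi(2)=-(a-1)^2\ne0$.

For a suitable $s\ne0$ there is $F\in\Tor$ with
\[r(F)=\big(1+E(u_0,s\lambda u_1)\big)\big(1+E(u_0,sv_1')\big)
\big(1+E(u_0,sv_2')\big).\]
None of the three factors changes the pairing of a vector with $u_0$. Hence
\[d:=r(F)v_0=v_0+\theta u_0+p_0s\,y\]
for some $\theta\in K$. The vector $d$ lifts a separating curve; let $h$ be the
twist about it. Now $v_0+\theta u_0$ is fixed by $X$ and orthogonal to every
$X^ny$, and $\form dd=0$. Therefore
\[\form{X^nd}{d}=\form{(X^n-1)d}{d}=p_0s\,\overline{p_0s}\,\psi(n).\]
Taking $n=1$ shows that $r(h)$ commutes with $r(fhf^{-1})$. Taking $n=2$ shows,
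by \cite[Theorem 6.1]{CP} or the remark after Theorem~\ref{thm:positive}, that
$r(h)$ and $r(f^2hf^{-2})$ generate $F_2$. If $\langle r(f),r(h)\rangle$ were
free, it would thus have rank $2$, and its two generators could not satisfy the
relation just found.
\end{proof}

\section{Further questions}\label{section:questions}
The polynomials $q_{ij}$ of Proposition~\ref{prop:congruence} can be computed
from the Magnus matrices, but we have no description of them in terms of curves.

\begin{question}
Which polynomials $q_{ij}$ occur for two bounding pair maps in the solvable case?
Can they be read from the intersection pattern of the four curves?
\end{question}

Theorem~\ref{thm:positive} needs one trace where Theorem~\ref{thm:main} needs
$g-1$.

\begin{question}
If $f$ and $h$ are bounding pair maps with $\tr r([f,h])=2g$, must
$\langle r(f),r(h)\rangle$ be solvable?
\end{question}

Finally, a relation in $\Tor$ persists under $r$. For elementary elements,
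Theorem~\ref{thm:main} therefore reduces the problem of Leininger and Margalit to
the following case.

\begin{question}
Let $f$ and $h$ be noncommuting elementary elements for which
$r(f)r(h)-r(h)r(f)$ is nilpotent. Do $f$ and $h$ generate a free subgroup of
$\Tor$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CF} T.~Church and B.~Farb, \emph{Infinite generation of the kernels of
the Magnus and Burau representations}, Algebr. Geom. Topol. \textbf{10} (2010),
837--851.

\bibitem{CP} T.~Church and A.~Pixton, \emph{Separating twists and the Magnus
representation of the Torelli group}, Geom. Dedicata \textbf{155} (2011),
177--190; arXiv:0804.3633.

\bibitem{Halmos} P.~R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc.
\textbf{144} (1969), 381--389.

\bibitem{JRR} E.~Jespers, \'A.~del R\'io and M.~Ruiz, \emph{Groups generated by
two bicyclic units in integral group rings}, J. Group Theory \textbf{5} (2002),
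493--511.

\bibitem{LM} C.~J. Leininger and D.~Margalit, \emph{Two-generator subgroups of
the pure braid group}, Geom. Dedicata \textbf{147} (2010), 107--113.

\bibitem{Morita} S.~Morita, \emph{Abelian quotients of subgroups of the mapping
class group of surfaces}, Duke Math. J. \textbf{70} (1993), 699--726.

\bibitem{Papa} C.~D. Papakyriakopoulos, \emph{Planar regular coverings of
orientable closed surfaces}, Knots, groups, and 3-manifolds, Ann. of Math.
Studies 84, Princeton Univ. Press, 1975, 261--292.

\bibitem{Salwa} A.~Salwa, \emph{On free subgroups of units of rings}, Proc. Amer.
Math. Soc. \textbf{127} (1999), 2569--2572.

\bibitem{Stukow} M.~Stukow, \emph{Subgroups of the Torelli group generated by two
symmetric bounding pair maps}, arXiv:1604.04833.

\bibitem{SuzukiClass} M.~Suzuki, \emph{A class function on the Torelli group},
Kodai Math. J. \textbf{26} (2003), 304--316.

\bibitem{SuzukiIrreducible} M.~Suzuki, \emph{Irreducible decomposition of the
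Magnus representation of the Torelli group}, Bull. Austral. Math. Soc.
\textbf{67} (2003), 1--14.

\bibitem{SuzukiGeometric} M.~Suzuki, \emph{Geometric interpretation of the Magnus
representation of the mapping class group}, Kobe J. Math. \textbf{22} (2005),
39--47.

\bibitem{SuzukiKernel} M.~Suzuki, \emph{On the kernel of the Magnus
representation of the Torelli group}, Proc. Amer. Math. Soc. \textbf{133} (2005),
1865--1872.

\bibitem{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra
\textbf{20} (1972), 250--270.

\end{thebibliography}

\end{document}
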